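\documentclass[aip,cha,preprint,10pt]{revtex4-1}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\newcommand{\T}{\mathcal{T}}
\newcommand{\mA}{\mathsf{A}}
\newcommand{\mB}{\mathsf{B}}
\newcommand{\eop}{\hfill$\square$\medskip}
\begin{document}

\title{Fractal basin boundaries shared by arbitrarily many periodic solutions in the time-delayed Mackey-Glass system}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
By reducing the Mackey-Glass (MG) equation to a ring of weakly coupled maps, we prove that its coexisting solutions can have fractal basin boundaries. We take the exponent $n=4$, any odd $K\geq3$, any sufficiently large gain $\alpha$, and a suitable interval of delays. Every word of $K$ letters from an alphabet of size $P\asymp\ln\alpha$ then labels a stable periodic solution, and we count the distinct solutions so obtained. In an explicit family of initial functions, all their basins share a Cantor set of boundary points, of dimension at least $K/7$. In two-parameter sections of this family, at least $P/K$ basins have a common boundary of dimension at least $8/7$. The proofs use no numerical computation.
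\end{abstract}

\maketitle

\begin{quotation}
A system with delayed feedback can sustain many different rhythms, and its initial history decides which one is observed. Simulations and electronic experiments on the Mackey-Glass model indicate that the histories leading to different rhythms are finely intermixed. An observation at finite resolution cannot tell whether the mixing continues on every scale. Here we prove that, for strong feedback and suitable delays, it does. There are histories from which any one of a large collection of stable rhythms can be selected by an arbitrarily small change.
\end{quotation}

\section{Introduction}

When a system has several attractors, the geometry of their basins limits what can be predicted. A fractal boundary makes the final state sensitive to small errors \cite{gmoy}. At a Wada point, which lies on the boundary of three or more basins, a small error leaves more than two outcomes open \cite{ky}. In delayed systems, intricate basins have been found numerically by varying a few parameters of the initial function \cite{losson,taylor,tc}, and there is numerical evidence of the Wada property \cite{daza}.

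The Mackey-Glass (MG) model \cite{mg} is the standard setting for these questions. Amil, Cabeza, Masoller and Mart\'{\i} \cite{amil} studied it for $n=4$, with an electronic circuit and with simulations. They found six coexisting periodic solutions with the same period, separated them by symbolic labels, and mapped their basins in two-parameter families of initial functions. They left the organization of these maps as an open problem. Later simulations found up to 16 coexisting solutions and measured the basin entropy \cite{tarigo1,tarigo2}.

Rigorous work has established periodic solutions \cite{sz}, stable ones for large $n$ \cite{bkv,bks} and, recently, a transverse homoclinic orbit and hence chaos for $n=9.65$ \cite{hlm}. For general delay equations, there are criteria under which one periodic solution gives rise to many stable ones at long delay \cite{yp,swly}. These results do not describe basin boundaries, and we know of no earlier proof of fractal boundaries or of Wada points in the MG model.

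The aim of this work is to prove both, for the exponent used in Ref.~\onlinecite{amil} and with no bound on the number of basins involved. We first show that at large gain there are solutions made of troughs, which evolve almost independently from one passage around the delay loop to the next. Each trough can either follow a stable cycle or wander on a horseshoe. The phases of the cycles label the attractors. We then construct solutions in which selected troughs wander forever, but can be released into their cycles, with any phases, at arbitrarily late times.

Several ingredients have precedents. The reduction of strongly driven delay equations to maps is the idea of Kashchenko's large-parameter method \cite{kash}, and piecewise linear limiting profiles occur in the work of Mallet-Paret and Nussbaum \cite{mpn}. Waveforms that differ in the phases of their parts resemble the isomers of Ikeda and Matsumoto \cite{ikeda}. The Cantor set is obtained with the usual cone method \cite{moser}.

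Section~\ref{sec:model} introduces the model and the map for one trough. Section~\ref{sec:red} reduces the delay equation to a ring of such maps. Section~\ref{sec:res} states and proves the main theorem, and Sec.~\ref{sec:con} discusses its scope.

\section{Model and cell map}
\label{sec:model}

We consider positive solutions of the dimensionless MG equation with $n=4$,
\begin{equation}
\frac{dx}{dt}=\alpha f(x(t-\Gamma))-x,\qquad f(x)=\frac{x}{1+x^4}.
\label{eq:mg}
\end{equation}
Put $\alpha=Q^{81}$, $\mu=\ln Q$ and $\lg=\log_Q$. From now on time is measured in units of $\mu$, so the delay is $H=\Gamma/\mu$ and
\begin{equation}
Q^{t}x(t)=Q^{t_0}x(t_0)+\mu\int_{t_0}^{t}Q^{81+s}f(x(s-H))\,ds .
\label{eq:voc}
\end{equation}
Asymptotic notation refers to $Q\to\infty$, and $c$ denotes positive constants. We will need
\[
C=\int_{-\infty}^{\infty}e^sf(e^{3s})\,ds,\qquad
\kappa=27-\tfrac13\lg4,\qquad \sigma=81+\lg C-\kappa .
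\]
Thus $\sigma=54+o(1)$ and $Q^{3\sigma}=4C^3Q^{162}$. The logarithmic slope $E(x)=xf'(x)/f(x)$ lies in $(-3,1)$.

We write a trough as $x=Q^{-t}z(t)$, with $z$ positive, continuous and nondecreasing on $I=[-153,18]$. Its \emph{gap} is $g=-\lg z(-55)$. We call $z$ a \emph{cell} of width $b$ and type $(h,g)$ if $|b-99|\le\mu^{-1/3}$, $57\le h\le100$, $17.9\le g\le100$, and two conditions hold. First, with relative error at most $Q^{-8}$,
\begin{equation}
z=Q^{-b}\ \text{ on }[-153,-107],\qquad z=Q^{-g}+Q^{4t}\ \text{ on }[-63,18].
\label{eq:ends}
\end{equation}
Second, on all of $I$,
\begin{equation}
\bigl|\lg z-\max\{-b,\ \min(4t+3h,-g),\ 4t\}\bigr|\le\mu^{-2/3}.
\label{eq:shape}
\end{equation}
So $x$ falls through $1$ near $t=-b$ and finally rises through $1$ near $t=0$. In between there may be a secondary peak, whose flanks, extended if necessary, reach $1$ near $-h$ and $-g$. Two examples, with $h=b$ and $h=79$ respectively, are
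\begin{equation}
Z_b=Q^{-b}+Q^{4t},\qquad
Z_{b,\gamma}=Z_b+\bigl(Q^{-4t-237}+Q^{\gamma}\bigr)^{-1},\quad \gamma\in G=[58,59].
\label{eq:Z}
\end{equation}
Their gaps are $b$ and $\gamma$, up to $O(Q^{-39})$.

The \emph{cell map} $\T_b$ is defined by
\begin{align}
M(\tau)&=\mu\int_{-153}^{\min(\tau,18)}Q^sf(Q^{-s}z(s))\,ds,\label{eq:M}\\
\T_bz(t)&=Q^{-b}+4\mu\int_{-153}^tQ^{4s}\Bigl(\frac{M(18)}{M(s+\sigma)}\Bigr)^3ds .\label{eq:T}
\end{align}
Section~\ref{sec:red} will show that it describes the fate of a trough after two delays.

\medskip\noindent\textbf{Lemma 1.} \emph{Let $z$ be a cell of width $b$ and type $(h,g)$.}
\begin{enumerate}
\item[(i)] \emph{If $g\ge57$, then $\T_bz$ is a cell of type $(g,\min\{b,216-2g\})$.}
\item[(ii)] \emph{If $h\ge95$ and $g=216-2h+o(1)$, then $\T_bz$ is a cell of type $(h,\min\{b,216+3g-2h\})$.}
\item[(iii)] \emph{If $88.5\le h\le91.5$ and $g=216-2h+o(1)$, then $\T_bz=Z_b(1+O(Q^{-30}))$.}
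\end{enumerate}
\emph{The new types are given up to $O(\mu^{-2/3})$. With its own type, $\T_bz$ satisfies (\ref{eq:ends}) with error $O(Q^{-30})$ and (\ref{eq:shape}) with error $O(\mu^{-1}\ln\mu)$.}

\smallskip\noindent\emph{Proof.} Insert (\ref{eq:shape}) in (\ref{eq:M}) and use $f(x)\asymp\min(x,x^{-3})$. For $\tau\ge-110$ this gives, up to $O(\mu^{-2/3})$,
\begin{multline}
\lg M(\tau)=\max\bigl\{\min(4\tau+3b,-b),\ \min(4\tau+3h,-\max(h,g)),\\
\min(4\tau+3\min(h,g),-g),\ \min(4\tau,0)\bigr\}.
\label{eq:lgM}
\end{multline}
With $\tau=s+\sigma$, the integrand in (\ref{eq:T}) is $Q^{\rho(\tau)+o(1)}$, where $\rho=4\tau-216-3\lg M$. By (\ref{eq:lgM}), the interior local maxima of $\rho$ are at most
\begin{equation}
2b-3h-216<-188,\qquad 2h-3g-216\ \ (\text{only if }g<h),\qquad 2g-216 .
\label{eq:max}
\end{equation}
Moreover, $\rho\le4s+3b+o(1)$ everywhere and $\rho\le-143$ for $-9\le\tau\le18$. For $\tau\ge18$ the integrand is exactly $4\mu Q^{4s}$. These facts give (\ref{eq:ends}) for $\T_bz$. In case (iii) all the values (\ref{eq:max}) are below $-131$, which proves (iii).

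In case (i), $x=O(Q^{-2})$ on $[-55,-5]$. Hence, for $-50\le\tau\le-5$,
\begin{equation}
M=(1+o(1))\bigl(\Omega(\tau)+\tfrac14Q^{4\tau}\bigr),\qquad
\Omega(\tau)=M(-55)+\mu Q^{-g}(\tau+55).
\label{eq:Om}
\end{equation}
Since $z$ is nondecreasing, $\Omega\asymp\mu Q^{-g}$. For the other $\tau\le18$ we have $\rho<-110$. Integration gives
\[
\T_bz\asymp Q^{-b}+\min\bigl(\mu^{-3}Q^{4t+3g},\ \mu^{-2}Q^{2g-216}\bigr)+Q^{4t}.
\]

In case (ii), $x\ge Q^3$ on $[-55,-30]$. Hence, for $-50\le\tau\le-30$,
\begin{equation}
M=(1+o(1))\bigl(Q^{-h'}+\tfrac14Q^{4\tau+3g}\bigr),\qquad Q^{-h'}=M(-55),
\label{eq:Om2}
\end{equation}
and $h'=h+O(\mu^{-2/3})$. Again $\rho<-110$ for the other $\tau\le18$, so
\[
\T_bz\asymp Q^{-b}+\min\bigl(Q^{4t+3h'},\ Q^{2h'-3g-216}\bigr)+Q^{4t}.
\]
The two formulas for $\T_bz$ give the remaining claims. \eop

We call a step of kind (iii) a \emph{reset}. A step of kind (i) that ends with gap at least $57$ is denoted by $\mA$. A step of kind (i) followed by one of kind (ii) is denoted by $\mB$. As long as the new gap is below $b$, these moves act, up to $O(\mu^{-2/3})$, as
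\begin{equation}
\mA:\ g\mapsto216-2g,\qquad \mB:\ g\mapsto864-8g\quad(g\ge95).
\label{eq:AB}
\end{equation}
The fixed point of $\mA$ is $72$. A cell with gap in $[88.5,91.5]$ is reset after two steps.

The next lemma says that (\ref{eq:AB}) may be differentiated. A dot, or $\partial$, denotes the derivative with respect to a parameter.

\medskip\noindent\textbf{Lemma 2.} \emph{Let $z_m=\T_b^mz_0$, where either $z_0=Z_b$ with parameter $b$, or $z_0=Z_{b,\gamma}$ with parameter $\gamma$. Suppose that there is no reset and that $g_m\le b-c$ for $m\ge1$. Then each step of kind (i) multiplies $\dot g$ by $-2+o(1)$, and each move $\mB$ multiplies it by $-8+o(1)$, uniformly along the orbit.}

\smallskip\noindent\emph{Proof.} Put $v_m=\partial\lg z_m$ and $V_m=|\dot b|+\max_{l\le m}\|v_l\|_\infty$. Let $t_p=-(3h+g)/4$ be the position of the secondary peak. We show by induction that $V=O(|\dot g|)$ and that, for $t\ge t_p+\mu^{-1/2}$,
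\begin{equation}
z=(1+o(1))(Q^{-g}+Q^{4t}),\qquad v=-\dot g\,Q^{-g}/z+o(V).
\label{eq:reg}
\end{equation}
Both hold for $z_0$. We use the fact that the logarithmic derivative of a positive integral is the weighted mean of that of its integrand. For $M$, it is the weighted mean of $E(x)v$.

Consider a step of kind (i). The weight of $M(18)$ is concentrated near $t=0$, so $\partial\lg M(18)=o(V)$. In (\ref{eq:Om}) we have $\partial\lg M=(\Omega/M)\,\partial\lg\Omega+o(V)$. The mass of the new peak is concentrated at $\tau=-g/4+o(1)$, where $\Omega$ is constant up to a factor $1+o(1)$. For constant $\Omega$ and $\lambda$,
\begin{equation}
4\mu\int_{-\infty}^\infty Q^{4s}(\Omega+\lambda Q^{4s})^{-3}ds=\frac1{2\lambda\Omega^2}.
\label{eq:int}
\end{equation}
Therefore the new gap $g'$ satisfies
\begin{equation}
\dot g'=2\,(\partial\lg\Omega)(-g/4)+o(V).
\label{eq:d1}
\end{equation}

Suppose that a step of kind (ii) follows. Near $t=-g$, the rising flank of the new peak contributes $(1+o(1))C^3Q^{4t}\Omega(t+\sigma)^{-3}$ to $\T_bz$. All but $o(1)$ of the weight of the next $M(-55)$ lies where this flank crosses $x=1$. (The term $Q^{-b}$ has weight $O(\mu^{-1}\ln\mu)$, because $\Omega\ge c\mu Q^{-b}$.) There $x$ is proportional to $Q^{3t}(1+o(1))$ and $v=-3(\partial\lg\Omega)(54-g)+o(V)$. Integration by parts gives $\int e^sf(e^{3s})E(e^{3s})\,ds=-C/3$. So in (\ref{eq:Om2}) we have $\dot h'=-(\partial\lg\Omega)(54-g)+o(V)$. By (\ref{eq:int}), the gap after the move $\mB$ satisfies
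\begin{equation}
\dot g''=3\dot g'-2\dot h'+o(V)
=6\,(\partial\lg\Omega)(-g/4)+2\,(\partial\lg\Omega)(54-g)+o(V).
\label{eq:d2}
\end{equation}

It remains to find $\partial\lg\Omega$. The integrand in (\ref{eq:M}) is at most $\min(z,Q^s)$. By (\ref{eq:shape}), the range $s<\max(-g,t_p)+\mu^{-1/2}$ therefore has weight $o(1)$ in $\Omega$. On the rest, $E=1+o(1)$ and (\ref{eq:reg}) applies. Thus $\partial\lg\Omega=-\dot g+o(V)$, and (\ref{eq:d1}), (\ref{eq:d2}) give the multipliers $-2$ and $-8$.

The same weighted means bound the new $v$ by $18|\dot g|+|\dot b|+o(V)$. Since $|\dot g|$ grows, the bound $V=O(|\dot g|)$ persists with a fixed constant. Finally, apart from the term $Q^{4t}$, the part of (\ref{eq:T}) beyond the new $t_p+\mu^{-1/2}$ has weight $o(1)$. This gives (\ref{eq:reg}) for the new cell. \eop

\section{Model reduction}
\label{sec:red}

Fix an odd $K=2q+1\ge3$. Constants may now depend on $K$. We parametrize the delay by a number $\bar b=99+O(\mu^{-1/2})$:
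\begin{equation}
H=K(\bar b+\kappa)+q\sigma=153K-27+o(1).
\label{eq:H}
\end{equation}

Consider cells $z_i$ with widths $b_i$, integrals $M_i$ and positions $U_i$, for $k-K<i\le k$. Put $D_i=U_i-b_i$. A function on the delay interval ending at $U_k+18$ is a \emph{train} with error $\zeta$ if the cells satisfy (\ref{eq:ends}) with error $O(\zeta)$ and, whenever the times and indices are in range,
\begin{align}
x(U_i+t)&=Q^{-t}z_i(t)\,(1+O(\zeta)),&& t\in I,\label{eq:T1}\\
x(U_i+H+\tau)&=Q^{81-\tau}M_i(\tau)\,(1+O(\zeta)),&& -109\le\tau\le73,\label{eq:T2}\\
U_{i+q}&=D_i+H-\kappa,&& D_{i+q+1}=U_i+H+\sigma+\kappa+O(\zeta).\label{eq:T3}
\end{align}
The windows (\ref{eq:T1}) are troughs and the windows (\ref{eq:T2}) are the pulses that they generate. They alternate and cover the interval. The pulse of cell $i$ lies between cells $i+q$ and $i+q+1$.

\medskip\noindent\textbf{Lemma 3.} \emph{Let a solution start from a train with cells $0,\dots,K-1$ and error $\zeta\le Q^{-10}$. As long as Lemma 1 applies to its cells, the solution continues as a train, with (\ref{eq:T1}) exact for $i\ge K$. For $i\ge2K$,}
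\begin{align}
z_{i+K}&=\T_{b_i}z_i\,(1+O(Q^{-17})),\label{eq:fast}\\
U_{i+K}&=U_i+2H+\sigma+\phi(g_i)+O(Q^{-33}),\label{eq:slow}
\end{align}
\emph{where $\phi(g)=C^{-1}(g+c_0/\mu)Q^{-g}$ and $c_0$ is a real constant. For $i<2K$ the same holds with errors $(\zeta+Q^{-17})Q^{o(1)}$.}

\smallskip\noindent\emph{Proof.} We may take $\zeta\ge Q^{-17}$. Let the train end with cell $k$, and put $i=k-q$. By (\ref{eq:T3}), $U_k+18=U_i+H+\tau_0$ with $\tau_0=-108+o(1)$. By (\ref{eq:ends}) and $Q^{3\kappa}=Q^{81}/4$, Eq.~(\ref{eq:T2}) holds at $\tau_0$. Equation (\ref{eq:voc}) becomes
\begin{equation}
Q^{\tau-81}x(U_i+H+\tau)=M_i(\tau_0)(1+O(\zeta))+\mu\int_{\tau_0}^\tau Q^sf(x(U_i+s))\,ds .
\label{eq:pulse}
\end{equation}
For $18\le s\le28$ we have $x(U_i+s)\ge Q^{53}$, so this range contributes $O(Q^{-100})$. This proves (\ref{eq:T2}) up to $\tau=28$.

Define $D_{k+1}$ as the value of $t+\lg x(t)$ at $\tau=27$. Define $U_{k+1}$ by the first relation in (\ref{eq:T3}), and $z_{k+1}$ by (\ref{eq:T1}) without error. Then $U_{k+1}=U_{i-q}+2H+\sigma+O(\zeta)$, and $i-q=k+1-K$. At time $U_{k+1}+s$, $s\in I$, the delayed argument lies in the pulse of cell $i-q$, at $\tau=s+\sigma+O(\zeta)$. By (\ref{eq:shape}) and (\ref{eq:lgM}), there $x\ge Q^6$ and $M'/M\le Q^{o(1)}$. Hence the integrand that (\ref{eq:voc}) gives for $z_{k+1}$ is
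\[
\mu Q^{81+s}x^{-3}(1+O(Q^{-24}))=4\mu Q^{4s}C^3M_{i-q}(s+\sigma)^{-3}\bigl(1+O(\zeta Q^{o(1)})\bigr).
\]
Since $M_{i-q}(18)=C(1+O(\zeta))$, this is (\ref{eq:fast}) with the weaker error. The integrand is at most $Q^{4s+297+o(1)}$. So $z_{k+1}$ is constant up to a relative error $Q^{-31}$ for $t\le-106.9$, and up to $Q^{-35}$ for $t\le-107.8$. This extends (\ref{eq:T2}) to $\tau=73$ and completes the step.

We now sharpen the errors. For $i\ge K$, Eq.~(\ref{eq:T1}) is exact and $M_i(\tau_0)=Q^{-135+o(1)}$. Thus (\ref{eq:pulse}) and the last bound give (\ref{eq:T2}) with error $O(Q^{-35})$ for $-100\le\tau\le72.1$. On the tail $\tau\ge18$ of this pulse,
\[
x=Q^{D_{i+q+1}-t}(1+O(Q^{-35}))\ge Q^{8.8}.
\]
By (\ref{eq:T3}), the tail produces the integrand $4\mu Q^{4s}(1+O(Q^{-35}))$ in cell $i+K$. The range $-9-o(1)\le\tau\le18$ contributes $O(Q^{-142})$. Therefore every cell with index at least $2K$ satisfies the second relation in (\ref{eq:ends}) with error $O(Q^{-35})$.

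For such a cell we claim that
\begin{equation}
\lg(M(18)/C)=\phi(g)+O(Q^{-33}).
\label{eq:flux}
\end{equation}
If $g\ge57$, both sides are $O(Q^{-33})$. Otherwise $g<40$ and $M(-63)<Q^{-88}$. With $\epsilon=Q^{-g}$, we then have $M(18)=\int e^sf(\epsilon e^{-s}+e^{3s})\,ds+O(Q^{-34})$. Split the integral at $s_1=-\mu g/4$. Expand $f$ about $\epsilon e^{-s}$ on the left and about $e^{3s}$ on the right, using $f'=1+O(\min(1,x^4))$ and $f''=O(\min(1,x^3))$. The result is
\[
C+\epsilon(s_1+\mu g)+\epsilon\int_{s_1}^\infty f'(e^{3s})\,ds+O(\epsilon^2)
=C+\epsilon(\mu g+c_0)+O(\epsilon^2),
\]
which proves (\ref{eq:flux}).

By (\ref{eq:pulse}), $D_{i+q+1}=U_i+H+81+\lg M_i(18)+O(Q^{-35})$, so (\ref{eq:slow}) follows. The shifts of argument and of width in the derivation of (\ref{eq:fast}) are now $O(Q^{-17.8})$, which gives the stated error. In particular, the errors do not accumulate. \eop

We call $j=i\bmod K$ the \emph{site} of cell $i$, and $m=\lfloor i/K\rfloor$ its \emph{round}. Define \emph{offsets} by $U_i=i(2H+\sigma)/K+\eta_j(m)$. By (\ref{eq:H}), (\ref{eq:T3}) and (\ref{eq:slow}), for $m\ge2$,
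\begin{equation}
b_i=\bar b+\eta_j(m)-\eta_{j+q}(m)+O(Q^{-17}),\qquad
\eta_j(m+1)=\eta_j(m)+\phi(g_i)+O(Q^{-33}).
\label{eq:ring}
\end{equation}
The solution is thus a ring of $K$ cell maps, which interact by a slow exchange of width.

We will also need to differentiate these relations. The function $y\mapsto\ln f(e^y)$ and the functionals $y\mapsto\ln\int e^y$ have derivatives of orders one to three bounded by absolute constants, in the supremum norm. In logarithmic variables the same is therefore true of $\T_b$, and of the evolution over at most one delay. Hence there is an absolute $\delta\in(0,1/10)$ with the following property:
\begin{quote}
(S) Over at most $20\delta\mu/\ln2$ rounds, the derivatives of orders one to three of $\lg x$ with respect to its initial segment, and of $\lg\T_b^mz$ with respect to $(b,\lg z)$, are at most $Q^{1/10}$.
\end{quote}

Multiply a train by $Q^{\xi v}$, where $\|v\|_\infty\le1$ and $|\xi|\le Q^{-11}$. The result is a train with error $Q^{-10}$, so after two rounds it obeys the sharp form of Lemma 3. Offsets and gaps can be read, up to $O(Q^{-34})$, from the values of $\lg x$ at \emph{fixed} times near $U_i-H$ and $U_i-55$. When we differentiate offsets and gaps, we mean these smooth readings. A central difference then gives the rule
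\begin{equation}
X(\xi)=O(Q^{-p})\ \text{ and }\ |X'''|\le Q\ \text{ for }|\xi|\le Q^{-11}
\quad\Longrightarrow\quad X'(0)=O(Q^{11-p}+Q^{-21}).
\label{eq:rule}
\end{equation}

\section{Results}
\label{sec:res}

We use the following family of initial functions. For $\gamma=(\gamma_0,\dots,\gamma_{K-1})\in G^K$, take the cells $z_j=Z_{\bar b,\gamma_j}$ with zero offsets. Define $F_\gamma$ by (\ref{eq:T1}) and (\ref{eq:T2}) without error terms, joining the logarithms on the overlaps by a fixed partition of unity. On the overlaps the formulas agree to within a relative error $Q^{-17}$, so $F_\gamma$ is a train.

\medskip\noindent\textbf{Theorem.} \emph{Let $K\ge3$ be odd. For every sufficiently large $\alpha$ there are an odd integer $P\asymp\ln\alpha$ and an open interval of delays $\Gamma=(\frac{17K-3}{9}+o(1))\ln\alpha$ for which Eq.~(\ref{eq:mg}) has the following properties.}
\begin{enumerate}
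\item[(1)] \emph{Each word $w\in\mathbb Z_P^K$ labels an exponentially stable periodic orbit $O_w$. Two words label the same orbit exactly when they are related by an iterate of}
\begin{equation}
(w_0,\dots,w_{K-1})\mapsto(w_1,\dots,w_{K-1},w_0+1).
\label{eq:shift}
\end{equation}
\emph{With $\varphi$ denoting Euler's function, the number of these orbits is}
\begin{equation}
\mathcal N=\frac1{KP}\sum_{d\mid K,\ \gcd(d,P)=1}\varphi(d)\,P^{K/d}\ \ge\ \frac{P^{K-1}}K .
\label{eq:count}
\end{equation}
\emph{Each repeats after $KP$ troughs, and these repetition times agree to within $o(\alpha^{-1/3})$.}
\item[(2)] \emph{There are disjoint intervals $G_0,\dots,G_{P-1}\subset G$ such that $F_\gamma$ lies in the basin of $O_w$ whenever $\gamma_j\in G_{w_j}$ for all $j$.}
\item[(3)] \emph{Let $S$ be a nonempty set of sites, and fix $\gamma_j\in G_{w_j}$ for $j\notin S$. The remaining parameter cube $G^S$ contains a Cantor set $\mathcal W$ of Hausdorff dimension at least $|S|/7$ with this property: every neighborhood in $G^S$ of a point of $\mathcal W$ meets the basin of $O_w$ for every choice of the letters $w_j$, $j\in S$. All but countably many of the solutions starting in $\mathcal W$ fail to be asymptotically periodic.}
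\end{enumerate}

Basins of distinct stable orbits are open and disjoint. So, when $S$ contains all sites, every point of $\mathcal W$ is on the boundary of \emph{all} $\mathcal N$ basins.

When $S$ is one site, at least $P/K$ basins meet on a Cantor set in a \emph{one-parameter} family. Indeed, the $K$th iterate of (\ref{eq:shift}) adds $1$ to every letter, so an orbit has at most $K$ labels with a prescribed letter at a given site. Now let a second parameter range over its interval $G_{w_j}$. A closed planar set that meets every line of an interval of parallel lines in dimension at least $s$ has dimension at least $1+s$ \cite{marstrand,falconer}. In this \emph{two-parameter} map, those basins therefore have a common boundary of dimension at least $8/7$.

\subsection{The cycle of one cell}

Let $T$ be an odd integer nearest to $\delta\mu/\ln2$. Fix an integer $k_0\ge1$ with $4^{-k_0}<\delta/10$, and put $P=T+2k_0+8$. We look for $b$ such that the gaps of the orbit of $Z_b$ follow, up to $o(1)$,
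\begin{equation}
99\xrightarrow{\ \mB\ }72\xrightarrow{\ \mA^T\ }95.625+\frac\theta8\xrightarrow{\ \mB\ }99-\theta
\xrightarrow{\ \mB\ }72+8\theta\xrightarrow{\ \mA^{2k_0}\ }72+8\cdot4^{k_0}\theta ,
\label{eq:cycle}
\end{equation}
with the last value in $(89.5,90.5)$. Then $c\le\theta<\delta/4$, and two more steps reset the cell, at step $P$.

Such $b$ exist. Take the orbit of the exact affine maps (\ref{eq:AB}) that has these moves and ends at $90$. It starts at $99+O(2^{-T})$. By Lemma 1, a continuous family of cells whose gaps fill the interval of radius $\mu^{-1/2}$ about one of its points is mapped to a family whose gaps cover the next such interval. The intermediate value theorem gives an open interval of suitable $b$. We take $\bar b$ in it, and (\ref{eq:H}) gives the interval of delays.

By (S), the same moves occur for $|b-\bar b|\le Q^{-1/2}$. We call $\T_b^mZ_b$, $0\le m<P$, \emph{stage} $m$ of the cycle. The offset gained in one cycle is
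\[
J(b)=\sum_{m=0}^{P-1}\phi(g_m).
\]
The two smallest gaps are $g_1=18+o(1)$ and $g_{T+5}=18+2\theta+o(1)$. All others exceed $24$. Hence $J=(1+o(1))\phi(g_1)=Q^{-18+o(1)}$.

The derivative of $J$ is dominated by the second of these gaps. By Lemma 2, $dg_1/db=O(1)$, every $|dg_m/db|$ is at most $Q^{\delta+o(1)}$, and
\[
\frac{dg_{T+5}}{db}=(-8+o(1))^2(-2+o(1))^{T+1}=Q^{\delta+o(1)}>0 .
\]
Since $\phi'=-(1+o(1))\mu\phi$, we find $a:=-J'(\bar b)=Q^{-18-2\theta+\delta+o(1)}$. By (S), $|J''|\le Q^{-17.7}$. Thus
\begin{equation}
Q^{-18}\le a\le Q^{-17},\qquad J'(b)=-a(1+o(1))\quad\text{for }|b-\bar b|\le Q^{-1/2}.
\label{eq:a}
\end{equation}
This negative slope is what stabilizes the widths.

\subsection{Coexisting periodic solutions}

We say that a site is \emph{locked} if its cell has been reset and its width has since remained within $Q^{-1/2}$ of $\bar b$. By (S) and Lemmas 1 and 3, a locked site is reset every $P$ rounds. After a reset that occurs beyond the first two rounds, its cell equals the appropriate stage for its current width, with relative error $O(Q^{-16})$. Summing (\ref{eq:ring}) over $P$ rounds then gives
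\begin{equation}
\eta_j(m+P)=\eta_j(m)+J(\bar b+\beta_j(m))+O(Q^{-32}),\qquad\beta_j=\eta_j-\eta_{j+q}.
\label{eq:avg}
\end{equation}
The stage of the site does not appear in this equation.

\medskip\noindent\textbf{Lemma 4.} \emph{If all sites are locked and $|\beta|=O(Q^{-1})$, the solution converges to an exponentially stable periodic orbit that depends only on the stages of the sites.}

\smallskip\noindent\emph{Proof.} Let $(R\beta)_j=\beta_{j+q}$. Since $\gcd(q,K)=1$, the normal matrix $1-a+aR$ contracts vectors with zero sum by a factor at most $1-ca$, in the Euclidean norm. By (\ref{eq:a}) and (\ref{eq:avg}),
\[
|\beta(m+P)|\le(1-ca/2)|\beta(m)|+O(Q^{-32}).
\]
So the sites stay locked, and eventually $|\beta|\le Q^{-13}$.

Next consider a locked solution with $|\beta|\le Q^{-9}$. Put $y=\lg x$ and let $v$ solve the variational equation for $y$. The time derivative $y'$ is one such solution. Let $p_\nu$ be the supremum distance of $v$ from the multiples of $y'$, on the delay interval that ends with round $\nu P$.

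Let $u(\nu)\in\mathbb R^K$ consist of the values of $v/|y'|$ at the times where the offsets of that round are read. At those times $y'=-1+O(Q^{-34})$, so $u$ is the variation of the offsets, up to this relative error. Let $d_\nu$ be the Euclidean distance of $u(\nu)$ from the constant vectors. Adding a multiple of $y'$ to $v$ changes neither $p_\nu$ nor $d_\nu$.

Perturb the solution in the direction $v$ at round $(\nu-3)P$. By round $\nu P$ every site has been reset again, and (\ref{eq:avg}) holds for the perturbed solutions. Rule (\ref{eq:rule}) gives
\[
d_{\nu+1}\le(1-ca)\,d_\nu+Q^{-20}p_{\nu-3}.
\]
Also, by (\ref{eq:T1}), (\ref{eq:T2}) and (S), the segment of $y$ at round $\nu P$ is within $O(Q^{-16})$ of a function of the offsets with Lipschitz constant $Q^{1/5}$. Subtract from $v$ the multiple of $y'$ that makes the mean of $u(\nu)$ zero, and take a difference quotient with step $Q^{-11}$. This gives
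\[
p_\nu\le Q^{1/4}d_\nu+Q^{-4}p_{\nu-3}.
\]
Because $a\ge Q^{-18}$, induction yields $d_\nu\le B(1-ca/2)^\nu$ and $p_\nu\le2Q^{1/4}B(1-ca/2)^\nu$. Here $B$ is the initial norm of $v$ times a constant that depends on $Q$ but not on the solution.

Finally, take two locked solutions with the same stages. At late times, and after a time shift, their segments of $y$ differ by at most $Q^{-12}$. The straight line between these segments consists of trains that stay locked with $|\beta|\le Q^{-9}$. Follow this line to the section $x=1$, at the final rise of the last cell of round $\nu P$. The section is transverse, since $y'=3+o(1)$ there. By the bound on $p_\nu$, the images of the line have geometrically decreasing lengths.

Applied to a solution and its own shift by $P$ rounds, this shows that its returns converge to a periodic orbit. Applied to two solutions, it shows that the limit depends only on the stages. Applied to small perturbations of the limit, it gives exponential orbital stability. \eop

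Let $O_w$ be the orbit on which site $j$ has stage $w_j$ in the rounds divisible by $P$. The next subsection shows that every word occurs. The stages $w(i)$ of successive cells satisfy $w(i+K)=w(i)+1$. They can be read from the waveform, because only stage $1$ has a gap below $18+\theta$. So two words give the same orbit exactly when they differ by a shift of $i$, which is (\ref{eq:shift}).

To count the orbits, take a shift by $s\in\{1,\dots,KP\}$, and put $e=\gcd(s,K)$ and $d=K/e$. It fixes $P^e$ words if $P$ divides $s/e$, and none otherwise. For given $d$, there are $\varphi(d)$ such shifts if $\gcd(d,P)=1$, and none otherwise. Burnside's lemma gives (\ref{eq:count}).

On $O_w$ all offsets gain the same amount in $P$ rounds. Some $\beta_j$ is nonnegative and some is nonpositive, so by (\ref{eq:a}) and (\ref{eq:avg}) this amount is $J(\bar b)+O(Q^{-32})$. This proves the statement about repetition times.

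\subsection{Basin boundaries}

\emph{Itineraries.} Let $Y=[95.7,98.3]$ and $G^+=[57.5,59.5]$, and for the moment keep $b=\bar b$. By (\ref{eq:AB}) and Lemma 2, each sequence of moves below, read from left to right, maps a subinterval of its source monotonically onto its target.
\begin{center}
\begin{tabular}{c@{\qquad}c@{\qquad}c@{\qquad}c@{\qquad}c}
moves & source & subinterval lies in & target & rounds\\ \hline
$\mA\mB\mA\mA$ & $G$ & $[58.86,58.92]$ & $Y$ & 5\\
$\mB$ & $Y$ & $[95.71,96.04]$ & $Y$ & 2\\
$\mB\mA\mA$ & $Y$ & $[98.17,98.27]$ & $Y$ & 4\\
$\mB\mA$ & $Y$ & $[98.09,98.22]$ & $G^+$ & 3\\
$\mB$ & $Y$ & $[96.62,96.88]$ & $[89,91]$ & 2
\end{tabular}
\end{center}

An \emph{exit} consists of the first row, $l$ copies of the second, the last row, and the two steps that end in a reset. It takes $9+2l$ rounds. Since $P$ is odd, the values $0\le l<P$ give every residue modulo $P$. Let $G_w\subset G$ be the interval whose exit takes $-w$ rounds modulo $P$. For $\gamma_j\in G_{w_j}$, Lemma 3 and (S) show that all sites follow their exits and lock, with $|\beta|\le Q^{-16}$. With Lemma 4, this completes the proof of parts (1) and (2).

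A site that only follows the table has gaps above $19.3$, so it gains offset much more slowly than a locked site. Left alone, it would in time destroy the balance of the widths. To prevent this we need one more sequence, which passes close to $Z_{\bar b}$ without being reset.

Start from $Z_{\bar b,\gamma}$ and let $\gamma$ increase from $58$. After one step the cell is $Z_{\bar b}$ plus a small peak at $t_1=-54-\gamma/4$, of total mass $rQ^{-\bar b}$. The proofs of Lemmas 1 and 2 give $r=Q^{2\gamma-117+o(1)}$ and $\partial\lg r=2+o(1)$.

While $r\le1/\mu$, the variation $v$ of this cell is $O(r)$. It is $o(r)$ for $t<t_1-\mu^{-1/2}$, and it equals $(2+o(1))rQ^{-\bar b}/z$ for $t>t_1+\mu^{-1/2}$. Hence, in the next step,
\[
\partial\lg\Omega(\tau)=(2+o(1))\,r\,\frac{\tau-t_1}{\tau+99},\qquad -50\le\tau\le-5 .
\]
This is positive and of order $r$. By (\ref{eq:d2}), the move $\mB$ produces a gap with $\dot g\asymp r>0$, and from there the induction of Lemma 2 applies with $V\asymp r$.

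Choose $T_1=\sqrt\mu+O(1)$ with $T_1\equiv2\pmod4$, and follow $\mB$ by $\mA^{T_1}$. At $\gamma=58$, the orbit is within $Q^{-0.8}$ of (\ref{eq:cycle}) by (S), so the final gap is $72+o(1)$. As $\gamma$ increases, the final gap increases at the rate $r(2+o(1))^{T_1}$. The moves remain valid until it reaches $98.3$. Since $dr/d\gamma\asymp\mu r$, it crosses $Y$ when $r=e^{-\Theta(\sqrt\mu)}$, and so $\gamma=58.5+o(1)$.

We have therefore found a subinterval of $G$ that is mapped onto $Y$ in $3+T_1$ rounds, with derivative $Q^{o(1)}$. We call this sequence a \emph{kick}. Since $r=o(1)$, it gains the offset $(1+o(1))J(\bar b)$.

Let $P_0$ be a multiple of $4$ nearest to $P/2$. A \emph{loop} is an itinerary of $P_0$ rounds. It starts with a kick or with $\mA\mB\mA\mA$, continues with blocks $\mB\mB$ or $\mB\mA\mA$, and ends with $\mB\mA$. We choose $L=(P_0-T_1-6)/4$ blocks freely and take any others to be $\mB\mB$. There are thus $2^L$ loops with a kick and $2^L$ without. They gain the offsets $(1+o(1))J(\bar b)$ and $o(J(\bar b))$, respectively.

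For a loop $\omega$, let $\Phi_\omega(\gamma,b)$ be the final gap of the orbit of $Z_{b,\gamma}$. There are disjoint intervals $I_\omega\subset[58.4,58.95]$ that $\Phi_\omega(\cdot,\bar b)$ maps onto $G^+$. The blocks have slopes $64+o(1)$ and $-32+o(1)$, so
\begin{equation}
Q^{\delta/2}\le|\partial_\gamma\Phi_\omega|\le\Lambda,\qquad \Lambda=64^LQ^{o(1)},\qquad 2^L=Q^{\delta/8+o(1)}.
\label{eq:exp}
\end{equation}

Loops can be concatenated. If a loop ends with gap $g\in G$, its last cell has $h>78$. By (\ref{eq:lgM}), the range $t\le-63$ contributes a fraction at most $Q^{-16+o(1)}$ to $M(\tau)$ for $\tau\ge-50$, and $\rho<-200$ for $\tau\le-50$. By (\ref{eq:ends}), the image of this cell agrees with $\T_bZ_{b,g}$ up to the relative error $Q^{-16+o(1)}$.

\medskip
\emph{Nested pieces.} Fix $S$ and the parameters outside $S$, as in part (3). Let $g^\ell$ be the vector of gaps at the sites of $S$ in round $\ell P_0$, with $g^0=\gamma$. Let $\eta^\ell$ be the vector of all offsets in that round. A dot now denotes the derivative in any direction $\dot\gamma$ of $G^S$, and norms are maximum norms. Let $N_\ell$ be the larger of $|\dot\gamma|$ and the supremum of $|\partial\lg x|$ over the troughs and pulses of all cells up to round $\ell P_0$.

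We construct compact \emph{pieces} of each level $\ell$. On a piece, every site of $S$ completes $\ell$ prescribed loops, the map $\gamma\mapsto g^\ell$ is a diffeomorphism onto $G^S$, and
\begin{equation}
|\dot\eta^\ell|\le Q^{-1}|\dot g^\ell|,\qquad N_\ell\le Q|\dot g^\ell|,\qquad
Q^{\delta\ell/3}|\dot\gamma|\le|\dot g^\ell|\le(2\Lambda)^\ell|\dot\gamma| .
\label{eq:cone}
\end{equation}
The cube $G^S$ is the piece of level $0$.

Let $e_j(m)=\eta_j(m)-mJ(\bar b)/P$ be the lead of site $j$ over the schedule of a locked ring. Given a piece of level $\ell$, evaluate $e_j(\ell P_0)$ at the point where $g^\ell$ is the center of the cube. At site $j\in S$ we allow the $2^L$ loops with a kick if this value is negative, and the $2^L$ loops without a kick otherwise.

This rule keeps the widths balanced. By (\ref{eq:cone}), $e_j$ varies by at most $Q^{-1}$ on a piece. A loop changes $e_j$ by $(\frac12+o(1))J(\bar b)$ with a kick, and by $-(\frac12+o(1))J(\bar b)$ without one. So $|e_j|$ decreases whenever it exceeds $Q^{-1}$, and $|e_j|\le2Q^{-1}$ at all times for $j\in S$.

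A site outside $S$ locks within $2P+9$ rounds. From then on, (\ref{eq:a}) and (\ref{eq:avg}) give
\[
e_j(m+P)-e_j(m)=-a(1+o(1))(e_j-e_{j+q})+O(Q^{-32}).
\]
Thus $|e_j|$ never exceeds the past maximum of $|e_{j+q}|$ by more than $Q^{-13}$. The chain $j,j+q,j+2q,\dots$ reaches $S$. Hence all $|e_j|\le3Q^{-1}$, and all widths are within $7Q^{-1}$ of $\bar b$. The offsets move by $O(Q^{-16})$ during one loop, so these bounds are established loop by loop. Together with (S), they show that the solution follows the chosen loops $\omega_j$ whenever $g^\ell\in\prod_{j\in S}I_{\omega_j}$.

For such solutions, Lemma 3, (S) and the concatenation estimate give
\begin{equation}
g_j^{\ell+1}=\Phi_{\omega_j}\bigl(g_j^\ell,\ \bar b+\eta_j^\ell-\eta_{j+q}^\ell\bigr)+O(Q^{-15}),\qquad
\eta^{\ell+1}=\eta^\ell+O(Q^{-15}).
\label{eq:loop}
\end{equation}
In the same way, on the troughs and pulses of the new rounds, $\lg x$ is within $O(Q^{-15})$ of a function of $(g^\ell,\eta^\ell)$ with Lipschitz constant $Q^{1/5}$.

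These statements survive perturbations of size $Q^{-11}$. For $\ell<10$ we perturb $\gamma$ itself. For $\ell\ge10$ we perturb the solution four loops earlier, which leaves time for all locked sites to be reset. Rule (\ref{eq:rule}), a difference quotient and (\ref{eq:cone}) then give
\begin{align*}
\dot g_j^{\ell+1}&=\partial_\gamma\Phi_{\omega_j}(g^\ell_j,\bar b)\,\dot g_j^\ell+O(Q^{-0.8}|\dot g^\ell|),\\
\dot\eta^{\ell+1}&=\dot\eta^\ell+O(Q^{-3}|\dot g^\ell|),\\
N_{\ell+1}&\le\max\bigl(N_\ell,\ Q^{1/4}|\dot g^\ell|\bigr).
\end{align*}
By (\ref{eq:exp}), these imply (\ref{eq:cone}) at level $\ell+1$.

On the box $\prod I_{\omega_j}$, the map $g^\ell\mapsto g^{\ell+1}$ is within $O(Q^{-0.8})$, in $C^1$, of an expanding product map onto $(G^+)^S$. By the contraction principle, each point of $G^S$ has exactly one preimage in the box. These preimages form a piece of level $\ell+1$. Every piece therefore contains $2^{L|S|}$ disjoint pieces of the next level. By (\ref{eq:cone}), a piece of level $\ell$ has diameter at most $Q^{-\delta\ell/3}$. The points that lie in pieces of all levels form a Cantor set $\mathcal W$.

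\medskip
\emph{All basins meet on $\mathcal W$.} Take any piece of level $\ell$ and any letters $w_j$, $j\in S$. Since $g^\ell$ maps the piece onto $G^S$, there is a point of the piece with $g_j^\ell\in G_{w_j+\ell P_0}$ for all $j\in S$, the index being taken modulo $P$. From round $\ell P_0$ on, the sites of $S$ follow these exits and lock with the letters $w_j$. The other sites stay locked, and $|\beta|=O(Q^{-1})$. By Lemma 4, this point lies in the basin of $O_w$. Every neighborhood of a point of $\mathcal W$ contains a piece, so it meets all these basins.

\medskip
\emph{Dimension.} Take two points in different subpieces of a piece of level $\ell$. The intervals $I_\omega$ are disjoint and cover $G^+$, while the subpieces only cover $G$. So the values of $g^\ell$ at the two points differ by at least $c/\Lambda$. They are also at distance at least $0.05$ from the boundary of $G^S$. Along the straight segment between the points, $g^\ell$ thus changes by at least $c/\Lambda$ before the segment ends or leaves the piece. By (\ref{eq:cone}), the points are at least $c(2\Lambda)^{-\ell-1}$ apart.

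Give equal mass to the pieces of each level. A set of diameter less than $c(2\Lambda)^{-\ell}$ has mass at most $2^{-L|S|\ell}$. The mass distribution principle \cite{falconer} and (\ref{eq:exp}) give
\[
\dim_H\mathcal W\ \ge\ \frac{L|S|\ln2}{\ln(2\Lambda)}=\Bigl(\frac16-o(1)\Bigr)|S|\ \ge\ \frac{|S|}7 .
\]

Finally, distinct points of $\mathcal W$ have distinct sequences of steps of kinds (i) and (ii). The kind is determined by whether the gap is at least $57$ or at most $27$. An asymptotically periodic solution therefore has an eventually periodic sequence, and there are only countably many of those. This completes the proof of the theorem. \eop

\section{Conclusion}
\label{sec:con}

Multistability of the MG equation with $n=4$ was analyzed through a reduction, with error bounds, to a ring of cell maps. The reduction yields arbitrarily many stable periodic solutions with almost equal repetition times. They are distinguished by words up to a twisted cyclic shift, and Eq.~(\ref{eq:count}) gives their number.

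Their basins are intermixed on every scale. All of them share a Cantor set of boundary points, whose solutions, apart from countably many, never settle into a cycle. In two-parameter maps of initial functions, arbitrarily many basins share a boundary of dimension greater than one. Coexisting similar waveforms, symbolic labels and complex basin maps, which were observed in Ref.~\onlinecite{amil}, thus occur in the delay equation itself, in the absence of noise and of discretization.

The theorem is asymptotic. It requires a large gain and narrow intervals of delays, and it uses its own family of initial functions. It does not cover the values $\alpha\approx4$ to $5$ of the experiments. Nor does it assert that there are no other attractors, or that every boundary point is a Wada point. These questions remain open.

\end{document}
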